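\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\up}{\mathrm{up}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bloch--Carleson measures via the second derivative test]{The Carleson tent characterization of $p$--Bloch--Carleson measures: A short proof via the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

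\begin{abstract}
Hu and Zhou showed that the norm of the embedding
$$
\operatorname{id}:\calB\longrightarrow L^p(\mu),\qquad 0<p<\infty,
$$
of the Bloch space is determined, up to constants, by the total mass of $\mu$ and a matrix capacity built from dyadic Carleson tents. We give a short, self-contained proof of this theorem. The original argument uses the Grothendieck--Krivine inequality, a theorem of Kalton, semidefinite duality, and an optimization over positive matrices. We replace all four by one application of the second derivative test on a product of spheres in $\C^2$, which gives formulas for the weight and the diagonal matrix that the capacity asks for. The compactness criterion follows as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\D$ for the unit disc, $\T$ for its boundary, and $dA=\pi^{-1}dx\,dy$. A holomorphic function $f$ on $\D$ belongs to the Bloch space $\calB$ when
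$$
\|f\|_{\calB}:=|f(0)|+\|f\|_{\calB,*}<\infty,
\qquad
\|f\|_{\calB,*}:=\sup_{z\in\D}(1-|z|^2)|f'(z)|.
$$
Given $0<p<\infty$ and a finite positive Borel measure $\mu$ on $\D$, let $E_p(\mu)\in[0,\infty]$ be the norm of
\begin{equation}\label{eq:embedding}
\operatorname{id}:\calB\longrightarrow L^p(\mu).
\end{equation}
The measures with $E_p(\mu)<\infty$ are the \emph{$p$-Bloch--Carleson measures}.

Girela, Pel\'aez, P\'erez-Gonz\'alez and R\"atty\"a \cite{GPPR} showed that $\log\frac{e}{1-|z|}\in L^p(\mu)$ implies the boundedness of \eqref{eq:embedding}, which in turn implies $\log\frac{e}{1-|z|}\in L^{p/2}(\mu)$. Bao, Du, Wulan and Zhu \cite{BDWZ} described these measures through Green-type potentials. Hu and Zhou \cite{HZ} then characterized them, for all $p$, by a capacity attached to dyadic Carleson tents. More recently, Bao, Sun and Wang \cite{BSW} and Cao, Li and Zhou \cite{CLZ} found explicit integral criteria, and proved that \eqref{eq:embedding} is compact whenever it is bounded. Their criteria do not involve the capacity, and we do not use them.

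\begin{rem}\label{rem:old}
To bound the capacity by $E_p(\mu)^2$, one has to find a weight and a diagonal matrix that dominates the corresponding weighted Gram matrix. In \cite[Section~4.3]{HZ} this takes four ingredients: the Grothendieck--Krivine square-function inequality for $p\ge1$; a theorem of Kalton for $p<1$; semidefinite duality; and, for $p<2$, a regularized maximization over positive semidefinite matrices. The first two are substantial theorems that are quoted there. It is natural to ask: \textit{can the weight and the diagonal matrix simply be written down?}
\end{rem}

The \emph{purpose} of this paper is to show that they can. The resulting proof uses none of the four ingredients. It relies only on Taylor's formula, the maximum principle, H\"older's inequality and the basic convergence theorems for integrals.

\subsection{Carleson tents and the capacity}

The definitions in this subsection come from \cite{HZ}. Let $\calD=\bigcup_{n\ge0}\calD_n$ be a dyadic system on $\T$. Thus $\calD_n$ partitions $\T$ into $2^n$ half-open arcs $I$ of normalized length $|I|=2^{-n}$, and $\calD_{n+1}$ refines $\calD_n$. Put $\calD_{\le N}=\bigcup_{n\le N}\calD_n$. The upper halves of the Carleson tents,
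$$
Q_I^{\up}:=\{r\zeta:\ \zeta\in I,\ 1-|I|\le r<1-|I|/2\},\qquad I\in\calD,
$$
partition $\D$. For $I\ne\T$, let $\zeta_I$ be the midpoint of $I$ and $z_I=(1-\frac34|I|)\zeta_I$. Set $\zeta_\T=1$ and $z_\T=0$.

Fix $\eta\in C_c^\infty((1/16,3/4))$ with $\eta\ge0$ and $\eta=1$ on $[1/8,1/2]$, and consider the polynomials
\begin{equation}\label{eq:Phi}
\Phi_I(z):=|I|\sum_{k\ge1}\eta(k|I|)(\overline{\zeta_I}z)^k,\qquad I\in\calD.
\end{equation}
A nonnegative weight $h=(h_K)_{K\in\calD}$ determines the Gram matrices
$$
\Gamma_{\mu,h,N}(I,J):=\sum_{K\in\calD}\mu(Q_K^{\up})h_K\overline{\Phi_I(z_K)}\Phi_J(z_K),
\qquad I,J\in\calD_{\le N}.
$$
With $\le$ denoting the positive semidefinite order, put
$$
\Lambda_N(h):=\inf\Big\{\sum_{I\in\calD_{\le N}}\lambda_I:\ \lambda_I\ge0,\quad \Gamma_{\mu,h,N}\le\diag(\lambda_I)\Big\},
$$
and set $\Lambda_N(h)=\infty$ if $\Gamma_{\mu,h,N}$ has an infinite diagonal entry.

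\begin{defn}
For $p\ne2$, let $\calH_p$ be the set of weights with
$$
\sum_{K\in\calD}\mu(Q_K^{\up})h_K^{p/(p-2)}\le1,
$$
where we require all $h_K>0$ if $p<2$. The \emph{$p$-Carleson Bloch capacity} of $\mu$ is
$$
\calB_{\calD,p}(\mu):=
\begin{cases}
\sup_{N\ge0}\ \inf_{h\in\calH_p}\Lambda_N(h),&0<p<2,\\[2pt]
\sup_{N\ge0}\ \Lambda_N(1),&p=2,\\[2pt]
\sup_{N\ge0}\ \sup_{h\in\calH_p}\Lambda_N(h),&2<p<\infty.
\end{cases}
$$
\end{defn}

\subsection{Main results}

The theorem that we reprove is \cite[Theorem~1.4]{HZ}.

\begin{thm}[Boundedness]\label{thm:main}
For every $0<p<\infty$, every dyadic system $\calD$, and every finite positive Borel measure $\mu$ on $\D$,
\begin{equation}\label{eq:main}
\|\operatorname{id}:\calB\to L^p(\mu)\|\simeq\mu(\D)^{1/p}+\calB_{\calD,p}(\mu)^{1/2},
\end{equation}
with constants depending only on $p$ and $\eta$. In particular, \eqref{eq:embedding} is bounded exactly when $\calB_{\calD,p}(\mu)<\infty$.
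\end{thm}

The proof has three steps.
\begin{enumerate}
\item The mass of each $Q_I^{\up}$ is moved to $z_I$, as in \cite{HZ}.
\item Bloch functions are expanded in the $\Phi_I$ with bounded coefficients. This statement is also from \cite{HZ}. Here both of its halves come from a single estimate.
\item We maximize the integral of $W^{p/2}$, where
$$
W=1+\Big|\sum_I a_I\Phi_I\Big|^2+\Big|\sum_I b_I\Phi_I\Big|^2,\qquad |a_I|^2+|b_I|^2=1.
$$
For $p\le2$, the second derivative test at a maximum gives the required matrix inequality. Up to normalization, the weight is $W^{p/2-1}$ and the $\lambda_I$ are the Lagrange multipliers. The range $p>2$ reduces to $p=2$ by H\"older's inequality.
\end{enumerate}

\begin{rem}
The main simplification is in the third step, Lemma~\ref{lem:key}. Its conclusion is classical: it is a finite-dimensional form of the little Grothendieck theorem combined with Maurey's factorization theorem \cite{Maurey,Pisier}. Its proof also has precedents. Second-order perturbation of a norming element is used for Hilbert-valued operators by Haagerup \cite{Haagerup} and by Barton and Friedman \cite{BF}, and for quadratic forms on products of spheres in \cite{Montanari,MMMO}. The positivity that we exploit when $p\le1$ is the one behind the complex convexity of $L^p$ \cite{DGT}. Choosing the weight as a power of a maximizer is a familiar change of density, and it also appears in \cite[Section~4.3.1]{HZ}. What we add is that, with two coefficient vectors, a single maximizer yields both the weight and the diagonal matrix for all $0<p\le2$. We do not know a reference for this argument.
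\end{rem}

For $0<\rho<1$, let $S_\rho=\{z\in\D:|z|>\rho\}$. We also recover the compactness criterion \cite[Theorem~1.6]{HZ}, together with the observation of \cite{BSW,CLZ} that compactness is automatic.

\begin{thm}[Compactness]\label{thm:compact}
In the setting of Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item the embedding \eqref{eq:embedding} is compact;
\item $\calB_{\calD,p}(\mu)<\infty$ and $\calB_{\calD,p}(\one_{S_\rho}\mu)\to0$ as $\rho\to1^-$;
\item $\calB_{\calD,p}(\mu)<\infty$.
\end{enumerate}
\end{thm}

Sections~\ref{sec:disc}, \ref{sec:rep} and \ref{sec:bdd} carry out the three steps, and Section~\ref{sec:cpt} proves Theorem~\ref{thm:compact}. We do not treat the extension to $\mathcal Q_p$ spaces given in \cite{HZ}.

Constants implicit in $\lesssim$ and $\simeq$ depend only on $p$ and on the cutoff function in use. We assume $\mu(\D)>0$, as everything is trivial otherwise. For a finitely supported sequence $c=(c_I)_{I\in\calD}$ we write
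$$
Tc:=\sum_I c_I\Phi_I.
$$

\section{Discretization of the measure}\label{sec:disc}

Put
$$
\nu:=\sum_{K\in\calD}\mu(Q_K^{\up})\delta_{z_K},
\qquad
\|g\|_q:=\Big(\int|g|^q\,d\nu\Big)^{1/q}\quad(0<q<\infty).
$$
Note that $\nu(\D)=\mu(\D)$. The points $z_K$ are distinct, so a weight $h$ can be regarded as the function $z_K\mapsto h_K$. Expanding the square shows that $\Gamma_{\mu,h,N}\le\diag(\lambda_I)$ means
\begin{equation}\label{eq:form}
\int|Tc|^2h\,d\nu\le\sum_{I\in\calD_{\le N}}\lambda_I|c_I|^2
\qquad\text{for all }c\in\C^{\calD_{\le N}}.
\end{equation}
If a diagonal entry is infinite, then no $\lambda$ satisfies \eqref{eq:form}. So in all cases $\Lambda_N(h)$ is the infimum of $\sum_I\lambda_I$ subject to \eqref{eq:form}.

\begin{lem}\label{lem:disc}
If $f\in\calB$, $I\in\calD$ and $z\in Q_I^{\up}$, then
\begin{equation}\label{eq:osc}
|f(z)-f(z_I)|\le8\|f\|_{\calB,*}.
\end{equation}
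Moreover, $\mu(\D)^{1/p}\le E_p(\nu)\simeq E_p(\mu)$.
\end{lem}

\begin{proof}
The segment from $z$ to $z_I$ has length at most $4|I|$. It lies in the disc $|w|\le1-|I|/2$, where $|f'|\le2\|f\|_{\calB,*}/|I|$. This gives \eqref{eq:osc}. Hence each of $\int|f|^p\,d\mu$ and $\int|f|^p\,d\nu$ is bounded by a constant times the other plus $\mu(\D)\|f\|_{\calB,*}^p$. The extra term is absorbed, because the test function $1$ shows that both $E_p(\mu)$ and $E_p(\nu)$ are at least $\mu(\D)^{1/p}$.
\end{proof}

\section{Representation of Bloch functions}\label{sec:rep}

This section proves the part of \cite[Theorem~3.1]{HZ} that we need. It is a periodic version of the decomposition of Frazier and Jawerth \cite{FJ}. The summation by parts and the sampling identity below are as in \cite{HZ}.

\begin{thm}\label{thm:rep}
\begin{enumerate}
\item If $c$ is finitely supported, then $\|Tc\|_{\calB}\lesssim\max_I|c_I|$.
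\item For each $f\in\calB$ there are coefficients with $\sup_I|c_I|\lesssim\|f\|_{\calB,*}$ and
$$
f(z)-f(0)=\lim_{N\to\infty}\sum_{I\in\calD_{\le N}}c_I\Phi_I(z),\qquad z\in\D.
$$
\end{enumerate}
\end{thm}

\subsection{A kernel estimate}

\begin{lem}\label{lem:kernel}
Let $\psi\in C_c^\infty((1/16,3/4))$, and define $\Psi_I$ by \eqref{eq:Phi} with $\psi$ in place of $\eta$. Put $m_n=\lfloor2^{n-4}\rfloor$. Then
\begin{equation}\label{eq:kernel}
\sum_{I\in\calD_n}|\Psi_I'(z)|\lesssim2^n|z|^{m_n},\qquad n\ge0,\quad |z|\le1.
\end{equation}
\end{lem}

\begin{proof}
Let $M=2^n$, $g(t)=t\psi(t)$ and $P(w)=\sum_{k\ge1}g(k/M)w^k$. Then $z\Psi_I'(z)=P(\overline{\zeta_I}z)$ for $I\in\calD_n$. The polynomial $P$ has at most $M$ nonzero coefficients, each bounded by $\|g\|_\infty$. The polynomial $(1-w)^2P(w)$ has at most $M+2$ nonzero coefficients. They are second differences of $g$ with step $1/M$, so each is bounded by $M^{-2}\|g''\|_\infty$. Therefore
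$$
|P(w)|\lesssim\frac{M}{1+M^2|1-w|^2},\qquad w\in\T.
$$
For $z\in\T$, the $M$ points $\overline{\zeta_I}z$ are equally spaced, so the sum in \eqref{eq:kernel} is $\lesssim M\sum_{j\ge0}(1+j^2)^{-1}\lesssim M$. Finally, only powers $k>M/16$ occur in $P$, so each $\Psi_I'$ is divisible by $z^{m_n}$. The maximum principle for the subharmonic function $\sum_{I\in\calD_n}|\Psi_I'(z)/z^{m_n}|$ now gives \eqref{eq:kernel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}, (1)}

Let $|c_I|\le1$ and $r=|z|<1$. Since $2^jr^{2^j}\le2\sum_{2^{j-1}<k\le2^j}r^k$, Lemma~\ref{lem:kernel} with $\psi=\eta$ gives
$$
|(Tc)'(z)|\lesssim\sum_{n\ge0}2^nr^{m_n}=15+16\sum_{j\ge0}2^jr^{2^j}\le\frac{32}{1-r}.
$$
Also $Tc(0)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:rep}, (2)}

For $t>0$, put $\psi(t)=\eta(t)/\sum_{j\in\mathbb Z}\eta(2^jt)^2$. The denominator is smooth, at least $1$, and invariant under $t\mapsto2t$. So $\psi\in C_c^\infty((1/16,3/4))$, $\psi\ge0$, and
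\begin{equation}\label{eq:unity}
\sum_{n\ge0}(\eta\psi)(2^{-n}k)=1,\qquad k\ge1.
\end{equation}
Given $f(z)=\sum_{k\ge0}a_kz^k$ in $\calB$, define
$$
c_I:=\sum_{\ell\ge1}\psi(\ell|I|)a_\ell\zeta_I^\ell.
$$
If $1\le k,\ell<2^n$, then $2^{-n}\sum_{I\in\calD_n}\zeta_I^{\ell-k}$ equals $1$ for $k=\ell$ and $0$ otherwise. Hence
$$
\sum_{I\in\calD_n}c_I\Phi_I(z)=\sum_{k\ge1}(\eta\psi)(2^{-n}k)a_kz^k.
$$
Summing over $n$ gives $f(z)-f(0)$, by \eqref{eq:unity} and the absolute convergence of the Taylor series.

It remains to bound $c_I$ for $I\in\calD_n$. Polar coordinates and the identity $k^2\int_0^1u^{k-1}\log\frac1u\,du=1$ give
$$
c_I=2^n\int_\D f'(w)\overline{\Psi_I'(w)}\log\frac1{|w|^2}\,dA(w).
$$
Since $\log(1/r^2)\le(1-r^2)/r$ for $0<r<1$, we have $|f'(w)|\log(1/|w|^2)\le\|f\|_{\calB,*}/|w|$. The $2^n$ polynomials $\Psi_J$, $J\in\calD_n$, are rotations of one another. So Lemma~\ref{lem:kernel} yields
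$$
|c_I|\le\|f\|_{\calB,*}\int_\D\sum_{J\in\calD_n}|\Psi_J'(w)|\,\frac{dA(w)}{|w|}
\lesssim\frac{2^n}{m_n+1}\|f\|_{\calB,*}\le16\|f\|_{\calB,*}.
$$
This completes the proof. \qed

\section{Proof of the boundedness theorem}\label{sec:bdd}

By Lemma~\ref{lem:disc}, Theorem~\ref{thm:main} amounts to the two estimates
$$
E_p(\nu)\lesssim\mu(\D)^{1/p}+\calB_{\calD,p}(\mu)^{1/2}
\qquad\text{and}\qquad
\calB_{\calD,p}(\mu)\lesssim E_p(\nu)^2.
$$

\subsection{Proof of $E_p(\nu)\lesssim\mu(\D)^{1/p}+\calB_{\calD,p}(\mu)^{1/2}$}

As in \cite{HZ}, this direction is H\"older's inequality. Only the case $m=1$ of the next lemma is needed here; the general case is for Section~\ref{sec:cpt}.

\begin{lem}\label{lem:holder}
Let $c^{(1)},\dots,c^{(m)}$ be finitely supported, with $\sum_j|c^{(j)}_I|^2\le1$ for all $I$. Then $G=\sum_j|Tc^{(j)}|^2$ satisfies $\|G\|_{p/2}\le\calB_{\calD,p}(\mu)$.
\end{lem}

\begin{proof}
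Choose $N$ so that $\calD_{\le N}$ contains the supports. By \eqref{eq:form}, $\int Gh\,d\nu\le\Lambda_N(h)$ for every weight $h$. If $p<2$, then H\"older's inequality applied to $G^{p/2}=(Gh)^{p/2}h^{-p/2}$ gives $\|G\|_{p/2}\le\int Gh\,d\nu$ for every $h\in\calH_p$. If $p=2$, take $h=1$. If $p>2$, the exponents $p/2$ and $p/(p-2)$ are conjugate, so $\|G\|_{p/2}=\sup_{h\in\calH_p}\int Gh\,d\nu$.
\end{proof}

Let $\|f\|_{\calB}\le1$. Theorem~\ref{thm:rep}\,(2), Lemma~\ref{lem:holder} and Fatou's lemma give $\|f-f(0)\|_p^2\lesssim\calB_{\calD,p}(\mu)$. The constant $f(0)$ has norm at most $\mu(\D)^{1/p}$, and the first estimate follows.

\subsection{The second derivative test}

The next lemma takes the place of the four ingredients in Remark~\ref{rem:old}. It uses nothing about the $\Phi_I$ except that they are bounded.

\begin{lem}\label{lem:key}
Let $0<s\le1$, let $N\ge0$, and let $\sigma$ be a finite positive Borel measure on $\D$. There are $a,b\in\C^{\calD_{\le N}}$ with $|a_I|^2+|b_I|^2=1$, and numbers $\kappa_I\ge0$, such that $W=1+|Ta|^2+|Tb|^2$ satisfies
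\begin{equation}\label{eq:key}
\int|Tc|^2W^{s-1}\,d\sigma\le\frac2s\sum_I\kappa_I|c_I|^2
\quad\text{for all }c\in\C^{\calD_{\le N}},
\qquad
\sum_I\kappa_I\le\int W^s\,d\sigma.
\end{equation}
\end{lem}

\begin{proof}
Products, conjugates and moduli of coefficient vectors are taken coordinatewise. The inner product $\langle\cdot,\cdot\rangle$ of $\C^2$ is linear in the first variable.

Choose $(a,b)$ to maximize the continuous function $\int(1+|Ta|^2+|Tb|^2)^s\,d\sigma$ on the compact set where $|a_I|^2+|b_I|^2=1$ for all $I$. Define $\C^2$-valued functions $u_I,u$ and real numbers $\kappa_I$ by
$$
u_I:=(a_I\Phi_I,\,b_I\Phi_I),\qquad u:=\sum_Iu_I=(Ta,Tb),\qquad
\kappa_I:=\re\int\langle u_I,u\rangle W^{s-1}\,d\sigma.
$$
Then $W=1+|u|^2$, and $\sum_I\kappa_I=\int|u|^2W^{s-1}\,d\sigma\le\int W^s\,d\sigma$.

Fix $x\in\C^{\calD_{\le N}}$. The unit vector $(\overline{b_I},-\overline{a_I})$ is orthogonal to $(a_I,b_I)$. Hence, for every \emph{complex} $t$, the vectors
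$$
(a_I^t,b_I^t):=\frac{(a_I,b_I)+tx_I(\overline{b_I},-\overline{a_I})}{\sqrt{1+|tx_I|^2}}
$$
again have length one. As $t\to0$, uniformly on $\D$,
$$
(Ta^t,Tb^t)=u+tv-\tfrac12|t|^2w+O(|t|^3),
$$
where
$$
v:=\big(T(x\overline b),\,-T(x\overline a)\big),\qquad w:=\sum_I|x_I|^2u_I.
$$
So $W_t:=1+|Ta^t|^2+|Tb^t|^2$ has the expansion
$$
W_t=W+2\re\big(t\langle v,u\rangle\big)+|t|^2\big(|v|^2-\re\langle w,u\rangle\big)+O(|t|^3).
$$
Apply Taylor's formula to $\xi\mapsto\xi^s$ on $[1,\infty)$, and average over the circle $|t|=r$. The term $2\re(t\langle v,u\rangle)$ has mean zero, and its square has mean $2r^2|\langle v,u\rangle|^2$. Thus the mean of $W_t^s$ is
$$
W^s+sr^2W^{s-1}\Big(|v|^2-(1-s)\frac{|\langle v,u\rangle|^2}{W}-\re\langle w,u\rangle\Big)+O(r^3),
$$
again uniformly on $\D$. Since $|\langle v,u\rangle|^2\le|v|^2W$, the expression in parentheses is at least $s|v|^2-\re\langle w,u\rangle$. On the other hand, $\int W_t^s\,d\sigma\le\int W^s\,d\sigma$ by maximality. Integrating, dividing by $sr^2$ and letting $r\to0$, we get
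\begin{equation}\label{eq:second}
s\int\big(|T(x\overline a)|^2+|T(x\overline b)|^2\big)W^{s-1}\,d\sigma
\le\re\int\langle w,u\rangle W^{s-1}\,d\sigma=\sum_I\kappa_I|x_I|^2.
\end{equation}

Taking for $x$ a coordinate vector shows that $\kappa_I\ge0$. Now let $c$ be arbitrary. Then $Tc=T(ca\overline a)+T(cb\overline b)$, so \eqref{eq:second} with $x=ca$ and with $x=cb$ gives
\begin{align*}
\int|Tc|^2W^{s-1}\,d\sigma
&\le2\int\big(|T(ca\overline a)|^2+|T(cb\overline b)|^2\big)W^{s-1}\,d\sigma\\
&\le\frac2s\sum_I\kappa_I\big(|c_Ia_I|^2+|c_Ib_I|^2\big)=\frac2s\sum_I\kappa_I|c_I|^2.\qedhere
\end{align*}
\end{proof}

\begin{rem}
The second vector is what makes small exponents accessible. A single unimodular coefficient can move in only one real direction, and the real Hessian of $|z|^p$ is indefinite for $p<1$. The unit sphere of $\C^2$ has a complex tangent line. Averaging over that line replaces the Hessian by a Laplacian, which is positive for every $p>0$.
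\end{rem}

\subsection{Proof of $\calB_{\calD,p}(\mu)\lesssim E_p(\nu)^2$}

Fix $N$. For any $a,b$ as in Lemma~\ref{lem:key}, the functions $1$, $Ta$ and $Tb$ have Bloch norm $\lesssim1$ by Theorem~\ref{thm:rep}\,(1). Hence
\begin{equation}\label{eq:W}
\|W\|_{p/2}\lesssim E_p(\nu)^2,
\end{equation}
with a constant independent of $N$, $a$ and $b$.

\subsubsection{The case $0<p\le2$}

Apply Lemma~\ref{lem:key} with $s=p/2$ and $\sigma=\nu$. Put
$$
F=\int W^s\,d\nu>0,\qquad h=F^{1/s-1}W^{s-1},\qquad\lambda_I=\frac2sF^{1/s-1}\kappa_I.
$$
If $p=2$, then $h=1$. If $p<2$, then $h>0$ and $h^{p/(p-2)}=W^s/F$, so $h\in\calH_p$. By \eqref{eq:key}, the pair $(h,\lambda)$ satisfies \eqref{eq:form}, and
$$
\Lambda_N(h)\le\sum_I\lambda_I\le\frac2sF^{1/s}=\frac4p\|W\|_{p/2}.
$$

\subsubsection{The case $p>2$}

Let $h\in\calH_p$ be arbitrary. The measure $d\sigma=h\,d\nu$ is finite by H\"older's inequality. Lemma~\ref{lem:key} with $s=1$ gives \eqref{eq:form} with $\lambda_I=2\kappa_I$. Using H\"older's inequality once more,
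$$
\Lambda_N(h)\le2\int Wh\,d\nu\le2\|W\|_{p/2}.
$$

\medskip
In both cases, \eqref{eq:W} and the definition of the capacity give $\calB_{\calD,p}(\mu)\lesssim E_p(\nu)^2$. Theorem~\ref{thm:main} is proved. \qed

\section{Compactness}\label{sec:cpt}

The argument below follows the idea of \cite[Theorem~1.4]{BSW}, with Lemma~\ref{lem:holder} in place of Khintchine's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Clearly (2) implies (3), and (1) implies (3) by Theorem~\ref{thm:main}. Assume (3). Let $\tau_N$ be the supremum of $\|Tc\|_p$ over all finitely supported $c$ that vanish on $\calD_{\le N}$ and satisfy $|c_I|\le1$. This sequence is nonincreasing, and we claim that it tends to zero.

If not, there are $\delta>0$ and sequences $c^{(1)},c^{(2)},\dots$, bounded by $1$ and with disjoint finite supports, such that $\|Tc^{(j)}\|_p>\delta$. By Lemma~\ref{lem:holder} and monotone convergence, $G=\sum_j|Tc^{(j)}|^2$ belongs to $L^{p/2}(\nu)$. So $|Tc^{(j)}|^p$ tends to zero $\nu$-almost everywhere and is dominated by $G^{p/2}$. This forces $\|Tc^{(j)}\|_p\to0$, a contradiction.

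Now let $\|f\|_{\calB}\le1$, and cut the expansion in Theorem~\ref{thm:rep}\,(2) after generation $N$. This writes $f=P+R$, where $|P|\le C_N$ on $\D$ with $C_N$ independent of $f$, and $\|R\|_p\lesssim\tau_N$ by Fatou's lemma. By \eqref{eq:osc}, $|f|\le8+C_N+|R(z_K)|$ on $Q_K^{\up}$. Therefore
$$
E_p(\one_{S_\rho}\mu)^p\lesssim(8+C_N)^p\mu(S_\rho)+\tau_N^p.
$$
Letting $\rho\to1^-$ and then $N\to\infty$, we obtain $E_p(\one_{S_\rho}\mu)\to0$. Theorem~\ref{thm:main}, applied to $\one_{S_\rho}\mu$, now gives (2).

Finally, by Montel's theorem, any sequence in the unit ball of $\calB$ has a subsequence $(f_j)$ that converges locally uniformly to some $f$ in that ball. For each $\rho$,
$$
\limsup_{j\to\infty}\int_\D|f_j-f|^p\,d\mu\le2^pE_p(\one_{S_\rho}\mu)^p.
$$
Letting $\rho\to1^-$ shows that $f_j\to f$ in $L^p(\mu)$, which proves (1).
\end{proof}

\end{document}
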